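\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array,tikz}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainresult}{Main Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\hstar}{h^{\star}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\del}{\mathrm{del}}
\DeclareMathOperator{\Opt}{Opt}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Pphi}{\Pi_{\varphi,m}}
\newcommand{\fast}{\mathsf{fast}}
\newcommand{\slow}{\mathsf{slow}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\test}[1]{{?}#1}
\newcommand{\gain}[1]{{+}#1}
\newcommand{\lose}[1]{{-}#1}

\title{The Linear Gap for Planning Width Has a Short Proof}
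\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Background:}
Nguyen proved that it is NP-hard to tell whether a STRIPS task with $N$ atoms has width $1$ or width $\Theta(N)$. The tasks come with their unique optimal plan and have constant-size actions, binary branching, one reachable goal state and slack at most one. The reduction synchronizes a circuit evaluator, a binary index tree and a repair procedure.

\smallskip\noindent\textbf{Objectives:}
We prove the same theorem, with all of its restrictions, without these components.

\smallskip\noindent\textbf{Methods:}
A single control atom advances along a fast lane and a slow lane. Every action that tests an atom has an unconditional alternative, and finishing in the slow lane costs one extra action.

\smallskip\noindent\textbf{Results:}
For every CNF formula and every $m\ge1$, we obtain a task whose set, chain and goal-admissible widths equal $m+1$ if the formula is satisfiable and $1$ otherwise. The proof is self-contained and consists of one action table and three short lemmas. The constant in the linear inapproximability bound improves from $1/7$ to $1/5$.

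\smallskip\noindent\textbf{Conclusions:}
The task need not detect a falsified formula or a missing atom. It is enough to let every execution give up and to charge for this once, at the end.
\end{abstract}

\section{Introduction}\label{sec:intro}

The search algorithm $\mathrm{IW}(k)$ discards every state that contains no new set of at most $k$ atoms. \citet{LipovetzkyGeffner2012} introduced the width of a planning task to explain when this pruning preserves an optimal plan. A small width is certified by small sets of atoms, called tuples, whose shortest plans extend one another until they reach the goal.

\citet{Song2026} showed that recognizing width $1$ is coNP-hard. \citet{Nguyen2026} enlarged the gap to $1$ versus $\Theta(N)$, where $N$ is the number of atoms, on tasks that are otherwise very tame. In particular, their \emph{slack} is at most one: through every reachable state there is a route to the goal that exceeds the optimum by at most one action. \citet{KaczmarczykSchierreich2026} exclude approximation factors $N^{1-\varepsilon}$ on delete-free tasks, but their theorem does not restrict slack, branching or action size. Most of the work in Nguyen's reduction goes into these restrictions. We give a reduction in which they can be read off the list of actions.

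\begin{mainresult}[Informal]
A CNF formula $\varphi$ and an integer $m\ge1$ can be turned into a STRIPS task with a known unique optimal plan, small actions, binary branching, one reachable goal state and slack at most one. Under each of three notions of width, the task has width $m+1$ when $\varphi$ is satisfiable and width $1$ when it is not.
\end{mainresult}

Figure~\ref{fig:lanes} shows the task. As in Nguyen's reduction, the initial state holds $m$ atoms called \emph{tags}. The optimal plan stays in the fast lane, carries the tags to a checkpoint and then tests them one by one. In the slow lane, an execution guesses an assignment. If the assignment satisfies $\varphi$, the execution may cross to the fast lane in time for the checkpoint, at the price of one tag of its choice. It must leave again no later than the test for that tag.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=1cm,y=1cm,>=stealth,font=\small]
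\node (f0) at (0,1.6) {$\fast_0$};
\node (fD) at (7.2,1.6) {$\fast_D$};
\node (fh) at (12.6,1.6) {$\fast_h$};
\node (s1) at (1,0) {$\slow_1$};
\node (sh) at (12.6,0) {$\slow_h$};
\draw[->,very thick] (f0) -- node[above]{carry the tags} (fD);
\draw[->,very thick] (fD) -- node[above]{test the tags} (fh);
\draw[->] (f0) -- (s1);
\draw[->] (s1) -- (sh);
\node[below] at (3.1,0) {guess and verify};
\foreach \x in {4.9,5.5,6.1} \draw[->,dashed] (\x,0) -- (\x+0.5,1.55);
\node[anchor=east] at (5.0,0.8) {lose one tag};
\foreach \x in {7.9,8.5,9.1} \draw[->] (\x,1.6) -- (\x+0.5,0.05);
\node[anchor=west] at (9.45,0.8) {give up};
\draw[->] (sh) -- node[right,align=left]{one extra\\ action} (fh);
\end{tikzpicture}
\caption{The two lanes. The thick path is the optimal plan, the checkpoint is at depth $D$, and the goal is $\fast_h$. The dashed actions can be used only after a satisfying assignment has been verified.}
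\label{fig:lanes}
\end{figure}

If $\varphi$ is unsatisfiable, no execution can cross, and the positions in the fast lane form a certificate of width $1$. Otherwise, for each tag, some execution reaches the checkpoint with all the other tags. A tuple that tells the optimal plan apart from these executions needs all $m$ tags as well as the position.

The proof is short because the task never detects a failure. With positive preconditions, detection requires atoms that record negative facts, such as a false gate or a missing tag, and invariants that keep these records correct. Here an execution may decline any test, whether or not it would pass. Table~\ref{tab:compare} lists the resulting savings.

\begin{table}[htb]
\caption{The two proofs, for a formula with $n$ variables and $\ell$ literal occurrences.}
\label{tab:compare}
\centering\small\smallskip
\begin{tabular}{@{}l>{\raggedright\arraybackslash}p{6.5cm}>{\raggedright\arraybackslash}p{5.7cm}@{}}
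\toprule
Purpose & \citet{Nguyen2026} & This paper\\
\midrule
Keeping time & several kinds of tokens, timing invariant & one control atom per state\\
Testing $\varphi$ & exact circuit evaluation with pending atoms & optional marking of clauses\\
Removing a tag & index tree, leaf gadget, markers & one crossing action per tag\\
Slack one & repair for each tag, detour for false outputs & one closing action\\
Finding the width & hitting number at every depth & one certificate, one critical depth\\
\midrule
Scope & 3-CNF, $m\ge2$ a power of two & any CNF, any $m\ge1$\\
Atoms & $7m+O(n+\ell+\log m)$ & $5m+O(n+\ell)$\\
\bottomrule
\end{tabular}
\end{table}

Section~\ref{sec:background} fixes the definitions, and Section~\ref{sec:isolate} proves the one fact about certificates that we need. Section~\ref{sec:reduction} contains the reduction, and Section~\ref{sec:approx} derives the approximation bounds. Section~\ref{sec:related} identifies the ideas taken from earlier work.

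\section{Background}\label{sec:background}

Our definitions agree with those of \citet{Nguyen2026}.

\subsection{STRIPS Tasks}

A task $\Pi=\langle F,I,A,G\rangle$ consists of a set $F$ of $N$ atoms, an initial state $I\subseteq F$, a finite set $A$ of actions and a goal $G\subseteq F$. States are sets of atoms, and those that contain $G$ are \emph{goal states}. An action $a$ is given by sets of atoms $\pre(a)$, $\add(a)$ and $\del(a)$, the last two disjoint. It has $|\pre(a)|$ preconditions and $|\add(a)|+|\del(a)|$ effects. It applies in each state $s\supseteq\pre(a)$ and leads to the successor $(s\setminus\del(a))\cup\add(a)$.

Any action sequence that can be applied starting from $I$ is called a \emph{plan} or an \emph{execution}. It is a \emph{goal plan} if its last state is a goal state. The shortest goal plans are the \emph{optimal plans} of the task, and their length is $\hstar$. All our tasks have $2\le\hstar<\infty$. The \emph{slack} of a reachable state is the amount by which a shortest goal plan through that state exceeds $\hstar$. If there is no such plan, the state is a \emph{dead end} and its slack is infinite. We write $\rho(\Pi)$ for the largest slack of a reachable state.

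\subsection{Three Notions of Width}

A \emph{tuple} $t$ is a set of atoms, and a \emph{plan for $t$} is a plan whose last state contains $t$. If one exists, $t$ is \emph{reachable}, and the shortest such plans are the \emph{optimal plans for $t$}. Their length is the \emph{cost} $c(t)$, and their last states form the set $\Opt(t)$.

\begin{definition}[Admissible set, \citealp{BonetGeffner2024}]\label{def:set}
An \emph{admissible set} is a finite set $Q$ of reachable tuples, one of them contained in $I$, such that each optimal plan for a member of $Q$ is an optimal plan of the task or extends by one action to an optimal plan for a member of $Q$.
\end{definition}

\begin{definition}[Uniform chain, \citealp{LipovetzkyGeffner2012}]\label{def:chain}
A \emph{uniform chain} consists of tuples $t_0,\dots,t_{\hstar}$ with $c(t_i)=i$ such that $\Opt(t_{\hstar})$ contains only goal states and, for $i<\hstar$, each state of $\Opt(t_i)$ has a successor in $\Opt(t_{i+1})$.
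\end{definition}

\begin{definition}[Goal-admissible sequence, \citealp{Song2026}]\label{def:goal}
A \emph{goal-admissible sequence} consists of tuples $t_0,\dots,t_L$, where $L\ge1$, such that
(i)~$t_0\subseteq I$,
(ii)~each optimal plan for $t_i$ with $i<L$ extends by one action to an optimal plan for $t_{i+1}$, and
(iii)~each optimal plan for $t_{L-1}$ extends by one action to an optimal plan for $t_L\cup G$.
\end{definition}

These are the three kinds of \emph{certificate}. Minimizing the size of the largest tuple over the certificates of one kind gives the widths $w_{\mathrm{set}}(\Pi)$, $w_{\mathrm{chain}}(\Pi)$ and $w_{\mathrm{goal}}(\Pi)$, respectively. Let $\W=\{w_{\mathrm{set}},w_{\mathrm{chain}},w_{\mathrm{goal}}\}$.

\section{Certificates and Isolated Prefixes}\label{sec:isolate}

A tuple \emph{isolates} a plan if that plan is the only optimal plan for the tuple. Write $\pi_i$ for the prefix of length $i$ of a plan $\pi$. The next lemma is a special case of the structural results of \citet[Section~3]{Nguyen2026}. We prove it in full, using the extension argument found there.

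\begin{lemma}[Isolation]\label{lem:isolate}
Suppose that a task has exactly one reachable goal state and exactly one optimal plan $\pi$. The following statements hold for each kind of certificate.
\begin{enumerate}
\item[(a)] If $t_i$ isolates $\pi_i$ for $0\le i\le\hstar$, then $t_0,\dots,t_{\hstar}$ form a certificate.
\item[(b)] For $0\le i<\hstar$, every certificate contains a tuple that isolates $\pi_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $c(t_i)=i$, and in particular $t_0\subseteq I$. For $i<\hstar$, the only optimal plan for $t_i$ extends by one action to the only optimal plan for $t_{i+1}$. The only optimal plan for $t_{\hstar}$ is $\pi$, which is optimal for $G$ and therefore also for $t_{\hstar}\cup G$. This covers all conditions of Definitions~\ref{def:set}--\ref{def:goal}.

(b) It suffices to find in the certificate a tuple of cost $i$ whose optimal plans are all prefixes of~$\pi$.

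In an admissible set $Q$, start with an optimal plan for any member and extend it as in Definition~\ref{def:set} for as long as it differs from $\pi$. Each extension is optimal for a member whose cost is larger by one. Since $Q$ is finite, the process reaches $\pi$, so the starting plan is a prefix of $\pi$. Starting with the empty plan shows that $Q$ has a member of cost $i$.

In a uniform chain, each optimal plan for $t_i$ extends through $\Opt(t_{i+1}),\dots,\Opt(t_{\hstar})$ to a goal plan of length $\hstar$, which must be $\pi$.

In a goal-admissible sequence, (i) and (ii) give $c(t_j)=j$ for all $j$. By (ii) and (iii), each optimal plan for $t_j$ with $j<L$ extends to an optimal plan for $t_L\cup G$ of length $L$. The only reachable goal state thus contains $t_L\cup G$, so the plans for $t_L\cup G$ are exactly the goal plans. Hence the extension is $\pi$ and $L=\hstar$, and we can take $t_i$.
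\end{proof}

\section{A Gap Reduction with Two Lanes}\label{sec:reduction}

Let $\varphi$ be a CNF formula with $n\ge1$ variables, $\kappa\ge1$ nonempty clauses and $\ell\ge\kappa$ literal occurrences. Repeated clauses and literals are allowed. Restricting the next theorem to clauses of at most three literals and to powers of two $m\ge2$ gives Theorem~4.1 of \citet{Nguyen2026}.

\begin{theorem}[Linear gap]\label{thm:main}
Given $\varphi$ and an integer $m\ge1$, a STRIPS task $\Pphi$ with the following properties can be computed, together with its unique optimal plan, in time polynomial in $m+n+\ell$.
\begin{enumerate}
\item[(i)] There are $\Theta(m+n+\ell)$ atoms, $O(m+n+\ell)$ actions and one goal atom. No action has more than two preconditions or more than three effects, and no reachable state has more than two applicable actions.
\item[(ii)] The graph of reachable states has no cycle, no dead end and exactly one goal state, and $\rho(\Pphi)\le1$.
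\item[(iii)] Each $w\in\W$ satisfies $w(\Pphi)=m+1$ if $\varphi$ is satisfiable and $w(\Pphi)=1$ otherwise.
\end{enumerate}
\end{theorem}

\subsection{The Construction}\label{sec:construction}

\paragraph{Atoms.}
The set $Z$ of \emph{data atoms} consists of a set $U$ of $m$ tags, one atom for each of the $2n$ literals, one atom for each of the $\kappa$ clauses, and an atom $\ok$. We name the atom of a literal or clause by the literal or clause itself, so $x$ and $\neg x$ are two separate atoms. Put
\[
D=1+n+\ell+\kappa+m,\qquad h=D+|Z|.
\]
The \emph{control atoms} are $\fast_0,\dots,\fast_h$, which form the \emph{fast lane}, and $\slow_1,\dots,\slow_h$, which form the \emph{slow lane}. Let $I=U\cup\{\fast_0\}$ and $G=\{\fast_h\}$.

\paragraph{Actions.}
Table~\ref{tab:actions} describes $h$ \emph{steps}. Number them $1,\dots,h$ from the top row to the bottom row, in any fixed order within a row. The Cross phase then ends with step $D$. For step $i$, each bracket in the column $X\to Y$ defines one action. This action requires $X_{i-1}$, deletes $X_{i-1}$ and adds $Y_i$. In addition, it requires $z$ if the bracket contains the \emph{test} $\test z$, adds $z$ if it contains $\gain z$, and deletes $z$ if it contains $\lose z$. We call the actions in the last column \emph{crossing actions}. The only action outside the table is the \emph{closing action}, which requires and deletes $\slow_h$ and adds $\fast_h$.

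\begin{table}[htb]
\caption{All actions of $\Pphi$ except the closing action. An empty bracket is an action that changes only the control atom, and a blank cell contains no action.}
\label{tab:actions}
\centering\small\smallskip
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}llcccc@{}}
\toprule
 & & \multicolumn{2}{c}{From the fast lane} & \multicolumn{2}{c}{From the slow lane}\\
\cmidrule(lr){3-4}\cmidrule(l){5-6}
Phase & One step for each & $\fast\to\fast$ & $\fast\to\slow$ & $\slow\to\slow$ & $\slow\to\fast$\\
\midrule
Split  & (a single step) & $[\,]$ & $[\gain\ok]$ & & \\
Guess  & variable $x$ & $[\,]$ & & $[\gain x]\quad[\gain{\neg x}]$ & \\
Mark   & occurrence of $\lambda$ in clause $C$ & $[\,]$ & & $[\test\lambda,\gain C]\quad[\,]$ & \\
Verify & clause $C$ & $[\,]$ & & $[\test C]\quad[\lose\ok]$ & \\
Cross  & tag $u$ & $[\,]$ & & $[\,]$ & $[\test\ok,\lose u]$\\
\midrule
Check  & tag $u$ & $[\test u]$ & $[\gain u]$ & $[\gain u]$ & \\
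Fill   & atom $z\in Z\setminus U$ & $[\gain z]$ & & $[\gain z]$ & \\
\bottomrule
\end{tabular}
\end{table}

\paragraph{The supplied plan.}
Every step has exactly one $\fast\to\fast$ action. Let $\pi$ be the sequence of these $h$ actions. It tests only tags and deletes none, so it is a goal plan. Its prefix $\pi_D$ ends in the \emph{checkpoint} $U\cup\{\fast_D\}$.

\begin{example}[A small instance]
Let $\varphi$ consist of the single clause $C=(x)$, and let $U=\{u_1,u_2\}$. Then $D=6$ and $h=12$. Besides the checkpoint $\{u_1,u_2,\fast_6\}$, exactly two reachable states contain $\fast_6$, namely $\{u_1,x,C,\ok,\fast_6\}$ and $\{u_2,x,C,\ok,\fast_6\}$. Each proper subset of the checkpoint lies in one of these two states or in $I$, so three atoms are needed to isolate $\pi_6$.
\end{example}

\subsection{The Promises}

\begin{lemma}[Shape of the state graph]\label{lem:shape}
The task $\Pphi$ has $\hstar=h$ and satisfies parts (i) and (ii) of Theorem~\ref{thm:main}. Its reachable goal state is $Z\cup\{\fast_h\}$.
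\end{lemma}

\begin{proof}
Since $|Z|=m+2n+\kappa+1$ and each step has at most three actions,
\begin{equation}\label{eq:size}
N=2h+1+|Z|=5m+8n+2\ell+5\kappa+6,\qquad |A|\le3h+1.
\end{equation}
Changing the control atom takes one precondition and two effects, and a bracket contributes at most one more of each.

Every action replaces one control atom by another. After $i\le h$ actions, the state therefore contains exactly one control atom, which is $\fast_i$ or $\slow_i$. In Table~\ref{tab:actions}, each control atom with index below $h$ is required by at most two actions, and by at least one action without a test. So one or two actions apply whenever $i<h$.

Every data atom has its own Check or Fill step, and each action of that step tests or adds it. These two phases delete no data atom. The state after $h$ actions is thus $Z\cup\{\fast_h\}$ or $Z\cup\{\slow_h\}$. No action applies in the former. In the latter only the closing action applies, and it leads to the former.

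It follows that $Z\cup\{\fast_h\}$ is the only reachable goal state, that $\hstar=|\pi|=h$, and that every execution is a prefix of a goal plan of length at most $h+1$. The last fact excludes cycles and dead ends and gives $\rho(\Pphi)\le1$.
\end{proof}

\subsection{The Width Gap}

A \emph{rival} is a plan of length at most $h$ that ends in the fast lane and is not a prefix of $\pi$.

\begin{lemma}[Rivals]\label{lem:rivals}\leavevmode
\begin{enumerate}
\item[(a)] The last state of every rival lacks a tag.
\item[(b)] If a rival exists, then $\varphi$ is satisfiable.
\item[(c)] If $\varphi$ is satisfiable, then for each $u\in U$ some rival of length $D$ is a plan for $(U\setminus\{u\})\cup\{\fast_D\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A rival visits the slow lane and returns. It is too short to contain the closing action, so its last change of lane is a crossing action.

(a) This action deletes a tag. All later actions are $\fast\to\fast$ actions, and none of those adds a tag.

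(b) The crossing action requires $\ok$, which only the Split step can have added before. So the rival entered the slow lane in step $1$ and never deleted $\ok$. It stayed in that lane during Guess, Mark and Verify, because these phases offer no change of lane. Hence it passed the test $\test C$ for every clause $C$. Each $C$ was therefore added in the Mark phase, when one of its literals was present. The literals present in that phase are the ones chosen in Guess, one for each variable, and so they form a satisfying assignment.

(c) Enter the slow lane and guess a satisfying assignment. In Mark, take $[\test\lambda,\gain C]$ whenever it applies. This adds every clause, so in Verify we can always take $[\test C]$ and keep $\ok$. Remain in the slow lane until the Cross step for $u$, cross there, and follow the fast lane through step $D$. The only tag deleted is $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
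The task and $\pi$ can be written down from Table~\ref{tab:actions} in polynomial time. Lemma~\ref{lem:shape} gives (i) and (ii) and shows that $\pi$ is optimal. Any other optimal plan would be a rival ending in $Z\cup\{\fast_h\}$, contrary to Lemma~\ref{lem:rivals}(a). So $\pi$ is the unique optimal plan, and Lemma~\ref{lem:isolate} applies. Fix $w\in\W$.

\emph{Upper bound.} For $0\le i\le h$, let
\[
t_i=\begin{cases}
U\cup\{\fast_i\} & \text{if $\varphi$ is satisfiable},\\
\{\fast_i\} & \text{otherwise}.
\end{cases}
\]
Then $\pi_i$ is a plan for $t_i$, and any other plan for $t_i$ of length at most $i$ would be a rival. Lemma~\ref{lem:rivals}(a) excludes such a rival in the first case, and Lemma~\ref{lem:rivals}(b) excludes it in the second. Thus $t_i$ isolates $\pi_i$. By Lemma~\ref{lem:isolate}(a), $w(\Pphi)\le m+1$ in the first case and $w(\Pphi)\le1$ in the second.

\emph{Lower bound.} Since $D<h$, Lemma~\ref{lem:isolate}(b) shows that every certificate contains a tuple $t$ that isolates $\pi_D$. In particular, $t\subseteq U\cup\{\fast_D\}$. Subsets of $U$ have cost $0<D$, so $\fast_D\in t$ and $w(\Pphi)\ge1$. Suppose that $\varphi$ is satisfiable. If $t$ omitted a tag $u$, the rival of Lemma~\ref{lem:rivals}(c) would be a second plan of length $D$ for $t$. Hence $t=U\cup\{\fast_D\}$ and $w(\Pphi)\ge m+1$.
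\end{proof}

\section{Approximation Consequences}\label{sec:approx}

Consider algorithms that receive a task with its unique optimal plan and return a rational estimate $\widehat w$ of its width $w$. The estimate has \emph{one-sided} factor $\alpha$ if $w\le\widehat w\le\alpha w$ and \emph{symmetric} factor $\alpha$ if $w/\alpha\le\widehat w\le\alpha w$. \citet[Corollaries~5.1 and~5.2]{Nguyen2026} obtains the following bounds for $\gamma<1/7$. The same deduction applies to the smaller count in Equation~\eqref{eq:size}.

\begin{corollary}[Improved constants]\label{cor:approx}
Let $w\in\W$ and $0<\gamma<1/5$. If a polynomial-time algorithm estimates $w$ with one-sided factor $\gamma N$, or with symmetric factor $\sqrt{\gamma N}$, on all tasks $\Pphi$ with sufficiently large $N$, then $\mathrm P=\mathrm{NP}$.
\end{corollary}

\begin{proof}
We decide satisfiability of 3-CNF formulas, which is NP-complete \citep{Karp1972}. Given $\varphi$, let $r=8n+2\ell+5\kappa+6$ and $m=r^2$, so that $N=5m+\sqrt m$. After padding $\varphi$ with a constant number of unused variables, $N$ is large enough for the algorithm and $\gamma N<m+1$. If $\varphi$ is unsatisfiable, a one-sided estimate has $\widehat w\le\gamma N<m+1$ and a symmetric estimate has $\widehat w^{\,2}\le\gamma N<m+1$. If $\varphi$ is satisfiable, they have $\widehat w\ge m+1$ and $\widehat w^{\,2}\ge(m+1)^2/(\gamma N)>m+1$, respectively. One comparison separates the two cases.
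\end{proof}

\section{Related Work}\label{sec:related}

\subsection{Width and Its Certificates}
Chains, admissible sets and goal-admissible sequences are due to \citet{LipovetzkyGeffner2012}, \citet{BonetGeffner2024} and \citet{Song2026}, respectively. \citet{Nguyen2026} expresses set and chain width through hitting numbers whenever all optimal plans visit the same states, and gives a separate terminal rule for goal-admissible width. The gap theorem needs only the part stated in Lemma~\ref{lem:isolate}. Our lower bound is taken before the last step, where the three notions impose the same condition.

\subsection{Complexity of Width}
Placing a known optimal plan beside a branch that verifies a formula goes back to the coNP-hardness proof of \citet{Song2026}. The gap theorem is due to \citet{Nguyen2026}. We also take from that paper the tags, the checkpoint reached by executions that each miss one tag, and the testing of the tags one at a time. \citet[Theorem~9]{KaczmarczykSchierreich2026} adapt the reduction of Song et al.\ so that the verifying branch ends in a choice among many actions, each omitting a different atom needed for the goal. Our Cross phase can be seen as this choice spread over $m$ binary steps. Their theorem holds for delete-free tasks and does not follow from ours. Guessing literals and then adding an atom for each satisfied clause is the standard encoding of satisfiability in STRIPS \citep{Bylander1994}.

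The contribution of this paper is the arrangement in two lanes with an unconditional alternative to every test. It yields all structural promises through Lemma~\ref{lem:shape}, whose proof does not depend on what the slow lane computes.

\section{Conclusion}\label{sec:conclusion}

The linear gap rests on two rules. Returning to the fast lane in time requires a satisfying assignment and costs a tag, and finishing in the slow lane costs an action. The first rule determines the width, and the second keeps the slack at one.

\subsection{Limitations}
We reprove the gap theorem and the approximation lower bounds drawn from it. The other results of \citet{Nguyen2026}, including those on variable thresholds, zero slack and branching optimal plans, are not treated here. The reduction uses delete effects to advance the control atom.

\subsection{Open Questions}
Corollary~\ref{cor:approx} excludes the one-sided factor $\gamma N$ for $\gamma<1/5$, while the factor $N$ is attainable \citep{Nguyen2026}. We do not know the best constant. Four of the five atoms that we spend per tag are control atoms, so a more economical control structure could improve the bound. We also do not know whether the theorem holds with two effects per action.

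\begin{thebibliography}{9}

\bibitem[Bonet and Geffner(2024)]{BonetGeffner2024}
B.~Bonet and H.~Geffner. 2024.
General policies, subgoal structure, and planning width.
\emph{Journal of Artificial Intelligence Research} 80, 475--516.

\bibitem[Bylander(1994)]{Bylander1994}
T.~Bylander. 1994.
The computational complexity of propositional STRIPS planning.
\emph{Artificial Intelligence} 69, 165--204.

\bibitem[Kaczmarczyk and Schierreich(2026)]{KaczmarczykSchierreich2026}
A.~Kaczmarczyk and \v{S}.~Schierreich. 2026.
Computing, or even approximating, planning width is hard, really.
arXiv:2612.25088.

\bibitem[Karp(1972)]{Karp1972}
R.~M. Karp. 1972.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, Plenum Press, 85--103.

\bibitem[Lipovetzky and Geffner(2012)]{LipovetzkyGeffner2012}
N.~Lipovetzky and H.~Geffner. 2012.
Width and serialization of classical planning problems.
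In \emph{Proceedings of ECAI 2012}, 540--545.

\bibitem[Nguyen(2026)]{Nguyen2026}
V.~B. Nguyen. 2026.
Planning width is hard to approximate even given the unique optimal plan.
arXiv:2611.25484.

\bibitem[Song et~al.(2026)]{Song2026}
J.~Song, S.~W. Umboh, M.~Helmert, N.~Lipovetzky and S.~Sardi\~na. 2026.
Computing planning width: How hard is it, really?
In \emph{Proceedings of ICAPS 2026}.

\end{thebibliography}

\end{document}
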